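\documentclass[amsmath,amsfonts,amssymb,twocolumn,pra]{revtex4-1}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact static and oscillatory instability thresholds in Kerr Fabry-Perot resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive closed-form instability thresholds for Kerr Fabry-Perot cavities of any finesse, retaining cross-phase modulation, walk-off, and dispersion or diffraction. With a perfect back mirror the problem separates: the threshold frequencies solve one real equation containing neither the input reflectivity nor the cavity phase, and each frequency has its own gain circle. In the diffractive case this gives a necessary and sufficient stability condition and a count of the growing modes. We prove that the first transverse instability is always static if the cross-phase coefficient obeys $G\ge1$, and that this fails for every $0\le G<1$. In the dispersive case the known approximate formula becomes exact on introducing an effective cavity length. Explicit thresholds are also obtained for a transmitting back mirror.
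\end{abstract}

\maketitle

\section{Introduction}

Instabilities of the homogeneous field in a driven Kerr cavity give rise to transverse patterns \cite{LLE87}, self-pulsing \cite{Ikeda79} and frequency combs \cite{Murdoch26}. In a Fabry-Perot (FP) cavity the counter-propagating fields interact through cross-phase modulation (XPM) while walking off from one another, which makes the stability problem harder than in a ring. It has been solved without dispersion \cite{Firth81} and in the mean-field limit \cite{Cole18}, and treated by a small-parameter method in \cite{Yu98}.

Firth et al \cite{Firth21} reached arbitrary finesse, for a perfect back mirror, with the gain-circle technique of \cite{Firth17}. Their diffractive formula is exact for static perturbations. It does not decide whether an oscillatory instability comes first, although such instabilities are known for mirrorless counter-propagation \cite{Firth88}. Their dispersive formula omits XPM between the perturbations. The most general treatment we know of is by Ziani et al \cite{Ziani24}, and is used to interpret current experiments \cite{Houard26}. They wrote an exact dispersion relation for any pair of mirrors, in terms of the eigenvectors of a $4\times4$ matrix, and solved it numerically. Their analytic threshold again omits XPM between the perturbations.

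Here we show that the gain-circle formula holds exactly at finite frequency, with XPM and walk-off included. We use it to find the whole stable domain of the diffractive problem, to settle when the static formula of \cite{Firth21} is the true threshold, and to determine the error of the dispersive formulae of \cite{Firth21,Ziani24}.

\section{Fabry-Perot Cavity Model}

We adopt the model of \cite{Firth21,Ziani24}. In the medium, $-L\le z\le0$, the forward and backward fields obey
\begin{subequations}
\begin{align}
\partial_zF+\beta_1\partial_tF&=-i\hat DF+i(|F|^2+G|B|^2)F,\\
-\partial_zB+\beta_1\partial_tB&=-i\hat DB+i(G|F|^2+|B|^2)B,
\end{align}
\end{subequations}
where $\hat D=(\beta_2/2)\partial_t^2-\nabla_\perp^2/2k$ and $G\ge0$ measures XPM ($G=2$ in a dielectric). The mirrors impose $B(0)=\sqrt{R_0}F(0)$ and $F(-L)=\sqrt{1-r^2}F_{in}+re^{i\phi_0}B(-L)$, with $0\le r<1$. The homogeneous state has $|F_0|^2=I$ and $|B_0|^2=R_0I$. We label it by $p=IL>0$ and the total phase $\phi=\phi_0+(1+R_0)(1+G)p$.

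Put $F=F_0(1+f)$ and $B=B_0(1+b)$. Let the quadrature vectors $\mathbf f=(\re f,\im f)^T$ and $\mathbf b=(\re b,\im b)^T$ have transverse wavenumber $K$ and vary as $e^{\Lambda t/t_R}$, where $t_R=2\beta_1L$. With primes denoting derivatives in $x=-z/L$, linearization gives
\begin{subequations}
\label{lin}
\begin{align}
\mathbf f'&=(\Lambda/2-M_f)\mathbf f-\chi R_0N\mathbf b,\\
\mathbf b'&=(M_b-\Lambda/2)\mathbf b+\chi N\mathbf f.
\end{align}
\end{subequations}
Here $\chi=2Gp$,
\[
M_f=\begin{pmatrix}0&\theta\\2p-\theta&0\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
$M_b$ is $M_f$ with $p$ replaced by $R_0p$, and
\begin{equation}
\label{theta}
\theta=K^2L/2k+\beta_2L\Lambda^2/2t_R^2 .
\end{equation}
The boundary conditions are
\begin{equation}
\label{bc}
\mathbf f(0)=\mathbf b(0),\qquad \mathbf f(1)=\rho\,\mathcal R_\phi\mathbf b(1),
\end{equation}
where $\rho=r\sqrt{R_0}$ and $\mathcal R_\phi$ is rotation by $\phi$. By complex conjugation, a self-defocusing medium is described by reversing the signs of $\theta$ and $\phi$.

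A threshold is a non-trivial solution with $\Lambda=i\omega$ and $\omega$ real, the physical frequency being $\omega/t_R$. Note that $\theta$ is then real for dispersion as well as diffraction. We call a state stable if it has no mode with $\re\Lambda\ge0$. We take $R_0=1$ until Sec.~\ref{lossy}.

\section{Gain-circle Model at Finite Frequency}

The solvability of (\ref{lin}) and (\ref{bc}) depends only on $2\times2$ minors of the solutions. In the Appendix we show that these minors reduce to two coupled oscillators,
\begin{equation}
\label{osc}
U''+\nu U=\gamma H,\qquad H''+\omega^2H=-\gamma U,
\end{equation}
with $U(0)=H(0)=0$ and $U'(0)=H'(0)=1$. The coefficients are $\omega^2=-\Lambda^2$ and
\[
\nu=4\psi^2=4\theta(\theta-2p),\qquad \gamma=4G\theta p .
\]
From now on, functions of $x$ are evaluated at $x=1$ except in differential equations and integrals. The modes are the zeros of
\begin{subequations}
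\label{Delta}
\begin{align}
\Delta&=(1+r^2)E+(1-r^2)\Lambda H,\\
E&=H'-\frac{2r}{1+r^2}(U'\cos\phi+Y\sin\phi),\\
Y&=2(\theta-p)U-\chi H .
\end{align}
\end{subequations}

To solve (\ref{osc}), define $\mu$, $\delta$ and $\sigma$ by
\begin{equation}
\label{mu}
\begin{gathered}
\gamma(1+\mu^2)=(\omega^2-\nu)\mu,\\
\delta^2=\nu+\gamma\mu,\qquad\sigma^2=\omega^2-\gamma\mu .
\end{gathered}
\end{equation}
Either root $\mu$ may be used, and in estimates we choose $|\mu|\le1$. Substitution shows that
\begin{subequations}
\label{normal}
\begin{align}
U(x)+\mu H(x)&=(1+\mu)\sin(\delta x)/\delta,\label{normala}\\
H(x)+\mu U(x)&=(1+\mu)\sin(\sigma x)/\sigma .
\end{align}
\end{subequations}
Hence, with $\sinc y=\sin y/y$ and a limit understood at $\mu=1$,
\begin{equation}
\label{closed}
\begin{aligned}
U&=\frac{\sinc\delta-\mu\sinc\sigma}{1-\mu},&U'&=\frac{\cos\delta-\mu\cos\sigma}{1-\mu},\\
H&=\frac{\sinc\sigma-\mu\sinc\delta}{1-\mu},&H'&=\frac{\cos\sigma-\mu\cos\delta}{1-\mu}.
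\end{aligned}
\end{equation}

At threshold (\ref{osc}) has real coefficients, so $E$ is real and $\Lambda H$ is imaginary. The two terms of $\Delta$ must therefore vanish separately. A threshold occurs if and only if
\begin{subequations}
\label{key}
\begin{gather}
S(\omega)\equiv\omega H=0,\label{freq}\\
\frac{1+r^2}{2r}=\re(Ce^{-i\phi}),\qquad C=\frac{U'+iY}{H'},\label{circle}
\end{gather}
\end{subequations}
where (\ref{circle}) is read as $E=0$ if $rH'=0$. These two equations are the central result of this paper, and involve no approximation beyond linearization. For $\omega\neq0$ and $\mu\ne1$ the first is simply $\sinc\sigma=\mu\sinc\delta$. It shows that, \emph{at given intracavity intensity, the possible threshold frequencies are independent of the input reflectivity and the cavity phase.}

Differentiation shows that (\ref{osc}) has the first integral
\begin{equation}
\label{integral}
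U'^2+\nu U^2=H'^2+\omega^2H^2+2\gamma UH .
\end{equation}
At any real root $\omega_n$ of (\ref{freq}) this can be written
\begin{equation}
\label{radius}
U'^2+Y^2=H'^2+4p^2(U+GH)^2 .
\end{equation}
Thus (\ref{circle}) places $re^{i\phi}$ on a circle with centre $C_n=C(\omega_n)$ and radius $(|C_n|^2-1)^{1/2}=2p|U+GH|/|H'|$. There is one such gain circle for every $\omega_n$, and each meets the unit circle at right angles.

The root $\omega_0=0$ is always present. For it we may take $\sigma,\delta=\psi_1\pm\psi_2$ and $\mu=-\sigma/\delta$, where $\psi_{1,2}^2=\psi^2\pm\gamma/2$ are the parameters of the mirrorless problem \cite{Geddes94}. Then
\begin{equation}
\label{static}
H',\,U'=\cos\psi_1\cos\psi_2\pm\frac{\psi_2}{\psi_1}\sin\psi_1\sin\psi_2 ,
\end{equation}
and (\ref{circle}) is the static formula of \cite{Firth21}. If instead $\gamma=0$, then $\omega_n=n\pi$, and the circles with $n\ne0$ give the results of \cite{Firth81} ($\theta=0$) and the dispersive formula of \cite{Firth21} ($G=0$).

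\section{Diffractive Instability}

A threshold formula alone does not tell us on which side of threshold a state lies. For $\beta_2=0$, so that $\theta$ is a real constant, the splitting (\ref{Delta}) answers this too. The argument, given in the Appendix, is of the Hermite-Biehler type used by Pontryagin for exponential polynomials \cite{Pontryagin}. Let $\omega_n$ run over all real zeros of $S$, negative ones included, and put
\begin{equation}
\label{signs}
s_n=E(\omega_n)\,\frac{dS}{d\omega}(\omega_n).
\end{equation}

\emph{Stability criterion. The state is stable at a given $\theta$ if and only if all zeros of $S$ are real and all $s_n>0$. If no $s_n$ vanishes, the number of growing modes equals the number of zeros of $S$ in $\im\omega<0$ plus the number of negative $s_n$.}

Multiplicities are counted, and the number may be infinite. If $S$ has a non-real zero, no input mirror can stabilize the state. Since each $s_n$ is an affine function of $2re^{i\phi}/(1+r^2)$, the stable domain at fixed $p$ is always convex in that variable.

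The criterion is simplest when the medium is stable without its input mirror. Applying it at $r=0$ shows that the zeros of $S$ are real and that $H'\,dS/d\omega>0$ at each of them. It follows that, for any $r$, \emph{the number of growing modes is the number of gain circles enclosing $re^{i\phi}$}, each oscillatory circle being counted for both $\pm\omega_n$.

We next ask which instability comes first when all transverse wavenumbers are available. Then $\theta$ ranges over a half-line $\Theta$, which is $\theta\ge0$ for self-focusing and $\theta\le0$ for self-defocusing. Define
\begin{equation}
\chi_c=\frac\pi2-2\arctan r,\qquad\text{so that}\quad\cos\chi_c=\frac{2r}{1+r^2}.
\end{equation}

\emph{Priority of static instability. Let $G\ge1$, with $r$ and $\phi$ arbitrary. If $2Gp>\chi_c$, there is a mode with real $\Lambda>0$ for some $\theta\in\Theta$. If $2Gp\le\chi_c$, there is no oscillatory threshold at any $\theta$, and the state is stable for all $\theta\in\Theta$ if and only if $E(0)>0$ for all $\theta\in\Theta$.}

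Thus any state that is not stable has a real mode $\Lambda\ge0$ at some wavenumber. This justifies the zero-frequency assumption of \cite{Firth21} for dielectrics, and for media with a washed-out grating ($G=1$), at every finesse. The proof, in the Appendix, shows that every oscillatory circle has radius less than $\tan\chi$, the limiting radius of the static circle at large $|\theta|$.

The condition $G\ge1$ is sharp. \emph{For each $0\le G<1$ there are self-focusing states with $2Gp<\chi_c$ and $E(0)>0$ for every $\theta$ which have growing oscillatory modes.} They occur at $\phi=\pi$ in high-finesse cavities, and the modes are of Ikeda type. For these states the static formula misses the instability.

\section{Dispersive Instability}

Equations (\ref{key}) apply unchanged to dispersive thresholds, with $\theta=-\beta_2L\omega^2/2t_R^2$. For $\omega\ne0$ we have $H=0$, and (\ref{integral}) becomes
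\begin{equation}
\label{conic}
U'^2+4\psi^2U^2=H'^2,
\end{equation}
in which $G$ no longer appears. If $H'\ne0$ there is therefore a real $\ell$ with
\[
(U',U)=\pm H'\,(\cos2\psi\ell,\ \ell\sinc2\psi\ell),
\]
and (\ref{circle}) takes the form
\begin{equation}
\label{length}
\cos\phi\cos2\psi\ell+2(\theta-p)\ell\sin\phi\sinc2\psi\ell=\pm\frac{1+r^2}{2r}.
\end{equation}
For $\ell=1$ this is the approximate formula of \cite{Firth21}. The whole effect of XPM between the perturbations is thus to shift the frequency and to replace $L$ by an effective length $\ell L$, at fixed $\phi$. Neither change depends on $r$ or $\phi$.

For high-order modes, with $\theta$ and $p$ bounded, we have $\mu=\gamma/\omega^2+O(\omega^{-4})$ and $\sigma=\omega+O(\omega^{-3})$. The frequency equation $\sin\sigma=\mu\sigma\sinc\delta$ then gives
\begin{equation}
\omega_n=n\pi+(-1)^n\frac{\gamma\sinc2\psi}{n\pi}+O(n^{-3}),
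\end{equation}
with $\theta$ evaluated at $\omega_n$. We can take the sign $(-1)^n$ in (\ref{length}), with $\ell$ near 1. From (\ref{normala}) and its derivative,
\[
[\cos2\psi\ell+(-1)^n\mu]\sinc\delta-\ell\sinc(2\psi\ell)\cos\delta=0 .
\]
The left side vanishes at $(\ell,\mu)=(1,0)$, where its $\ell$-derivative is $-1$. Using $\delta^2=4\psi^2+\gamma\mu$, the implicit function theorem yields
\begin{multline}
\label{ell}
\ell=1+\frac{\gamma}{n^2\pi^2}\left[(-1)^n\sinc2\psi+\gamma\,\frac{1-\sinc4\psi}{8\psi^2}\right]\\+O(n^{-4}).
\end{multline}
The correction is of second order in the walk-off parameter $1/n$, uniformly in the finesse. As an example, the lowest threshold of the $\ell=1$ formula is $2p=\ln(1/r)$, at $\theta=p$ and $\cos\phi=(-1)^n$. The exact threshold there is $2p\ell=\ln(1/r)$, which by (\ref{ell}) is strictly lower for large even $n$ when $G>0$.

We also obtain a bound valid for every mode order and every $G$. If $\psi^2>0$, then $H'\neq0$ by (\ref{conic}), because $U$, $U'$, $H$ and $H'$ cannot all vanish. Applying the Cauchy-Schwarz inequality to $E=0$, with $(\theta-p)^2=\psi^2+p^2$, gives
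\begin{equation}
(1-r^2)^2\,\theta(\theta-2p)\le4r^2p^2\sin^2\phi .
\end{equation}
This is trivially true for $\psi^2\le0$, and so it limits the bandwidth of all oscillatory thresholds.

\section{Transmitting Back Mirror}
\label{lossy}

For $R_0<1$ the frequency equation no longer separates, but the thresholds remain explicit. Now let $\nu=4\theta[\theta-(1+R_0)p]$ and $\epsilon=2\theta p(1-R_0)$. As shown in the Appendix,
\begin{equation}
\label{general}
\Delta=D_f+\rho^2D_b-2\rho(U'\cos\phi+Y\sin\phi),
\end{equation}
where $U(x)$ is the sum of the residues of $e^{sx}\hat U(s)$, with
\begin{equation}
\label{laplace}
\hat U=\frac{s^2(s^2-\Lambda^2)+\frac\gamma2s[(1+R_0)s+(1-R_0)\Lambda]}{(s^4+\nu s^2+\epsilon^2)(s^2-\Lambda^2)+R_0\gamma^2s^2}.
\end{equation}
The denominator is a cubic in $s^2$. The other terms follow by elementary operations (with a limit at $\theta=0$):
\begin{equation}
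\label{others}
\begin{aligned}
Y&=(1+R_0)pU-U''/2\theta,\\
D_f&=e^{\Lambda}-\gamma R_0\textstyle\int_0^1e^{\Lambda(1-x)}U\,dx,\\
D_b&=e^{-\Lambda}-\gamma\textstyle\int_0^1e^{-\Lambda(1-x)}U\,dx .
\end{aligned}
\end{equation}

At $\Lambda=0$ the cubic reduces to a quadratic and all terms are real. The static threshold is then a single circle in the $\rho e^{i\phi}$ plane, with centre $C=(U'+iY)/D_b$ and squared radius $|C|^2-D_f/D_b$. This extends the static formula of \cite{Firth21} to any back mirror.

At $\Lambda=i\omega\ne0$, each of $\re\Delta=0$ and $\im\Delta=0$ is the equation of a circle, possibly degenerate, and the thresholds are their common points. Put $A=D_f+\rho^2D_b$ and $J=\im(U'Y^*)$. For $J\neq0$, $\Delta=0$ is equivalent to
\begin{equation}
2J\rho e^{i\phi}=\im(AY^*)-i\im(AU'^*).
\end{equation}
The squared modulus is a quadratic for $\rho^2$, and the argument then gives $\phi$, at any chosen frequency and intensity.

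Finally, let $T_0$ be the value of $U'\cos\phi+Y\sin\phi$ at $G=0$. For fixed mirrors and bounded $\theta$ and $p$, the Appendix shows that every high-order threshold has $\omega=n\pi+O(1/n)$ and
\begin{equation}
\label{ziani}
2\rho T_0=(-1)^n(1+\rho^2)+O(n^{-2}).
\end{equation}
Without the remainder this is the threshold formula of \cite{Ziani24}. The absence of a $1/n$ term is consistent with the high accuracy found numerically there.

\section{Conclusion}

We have obtained instability thresholds for Kerr FP cavities without assuming static perturbations or discarding XPM. For a perfect back mirror, the static gain circle of \cite{Firth21} is one member of a family labelled by the roots of a single real equation. This family determines diffractive stability completely, and static instability has priority for all reflectivities and phases precisely when $G\ge1$. Dispersive thresholds follow from an effective length. The threshold formulae cover dispersion, diffraction and any back mirror. The mode count and the priority result are proved only for diffraction with $R_0=1$, and their extension to $R_0<1$ remains open.

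\section{Appendix}

\subsection{Characteristic function}

We use the compound-matrix method \cite{Ng79}. Let $\mathsf F(x)$ and $\mathsf B(x)$ be $2\times2$ matrices whose columns solve (\ref{lin}), with $\mathsf F(0)=\mathsf B(0)=1$. By (\ref{bc}) the modes are the zeros of $\Delta=\det(\mathsf F-\rho\mathcal R_\phi\mathsf B)$. Put $D_f=\det\mathsf F$, $D_b=\det\mathsf B$ and $Z=\mathsf B\adj\mathsf F$, so that
\[
\Delta=D_f+\rho^2D_b-\rho\tr(\mathcal R_\phi Z).
\]
For $2\times2$ matrices the adjugate is linear, reverses products and changes the sign of a traceless matrix. Therefore
\begin{align*}
Z'&=M_bZ+ZM_f+\chi(D_f+R_0D_b)N,\\
D_f'&=\Lambda D_f-\chi R_0Z_{12},\qquad D_b'=-\Lambda D_b-\chi Z_{12}.
\end{align*}
Define $U$ by $2U'=\tr Z$ and $U(0)=0$, and let $2Y=Z_{12}-Z_{21}$ and $2W=Z_{11}-Z_{22}$. This gives (\ref{general}). Since $Z_{12}'=\theta\tr Z$ we have $Z_{12}=2\theta U$, and the system becomes
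\begin{equation}
\label{minors}
\begin{aligned}
U''&=2\theta[(1+R_0)pU-Y],\qquad W'=\epsilon U,\\
Y'&=[2\theta-(1+R_0)p]U'+(1-R_0)pW\\
&\quad-\tfrac12\chi(D_f+R_0D_b),\\
D_f'&=\Lambda D_f-\gamma R_0U,\qquad D_b'=-\Lambda D_b-\gamma U .
\end{aligned}
\end{equation}
At $x=0$, $U'=D_f=D_b=1$ and $U=Y=W=0$. Equations (\ref{others}) follow at once. Eliminating $Y$ gives
\[
U'''+\nu U'+\epsilon W=\tfrac12\gamma(D_f+R_0D_b),
\]
and a Laplace transform in $x$ yields (\ref{laplace}).

For $R_0=1$ define $H$ by $2H'=D_f+D_b$ and $H(0)=0$. The difference of the last two equations of (\ref{minors}) integrates to $D_f-D_b=2\Lambda H$, and their sum gives $H''=\Lambda^2H-\gamma U$. The equation for $Y$ integrates to $Y=2(\theta-p)U-\chi H$, so that $U''=-\nu U+\gamma H$. This proves (\ref{osc}), and $D_{f,b}=H'\pm\Lambda H$ turns (\ref{general}) into (\ref{Delta}).

To prove (\ref{ziani}), take $\Lambda=i\omega$. The terms in $\Lambda$ do not change $|D_f|$ or $|D_b|$, so by Gronwall's inequality the solution of (\ref{minors}), and hence $U''$, is bounded uniformly in $\omega$. Two integrations by parts give
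\begin{align*}
D_f(x)&=e^{i\omega x}+\gamma R_0U(x)/i\omega+O(\omega^{-2}),\\
D_b(x)&=e^{-i\omega x}-\gamma U(x)/i\omega+O(\omega^{-2}).
\end{align*}
The vector $(U,U',Y,W)$ thus obeys the real $G=0$ system, forced by a real multiple of $e^{i\omega x}+R_0e^{-i\omega x}+O(\omega^{-2})$. Integrating its forced response by parts twice, we find
\begin{multline*}
\Delta=e^{i\omega}+\rho^2e^{-i\omega}-2\rho T_0\\
+(c_0+c_+e^{i\omega}+c_-e^{-i\omega})/i\omega+O(\omega^{-2}),
\end{multline*}
with $c_0$ and $c_\pm$ real and bounded. Now $\im\Delta=0$ requires $\sin\omega=O(1/\omega)$. The term in $1/i\omega$ then has real part $O(\omega^{-2})$, and $\re\Delta=0$ gives (\ref{ziani}).

\subsection{Stability criterion}

In the rest of the Appendix $R_0=1$ and $\theta$ is a real constant. By (\ref{osc}), $H$ and $E$ are entire in $\Lambda$ and real for real $\omega$. For large $|\Lambda|$ we have $\mu=O(|\Lambda|^{-2})$, and in $\re\Lambda\ge0$ Eq.~(\ref{closed}) gives
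\begin{equation}
\label{asym}
\Lambda H\simeq\sinh\Lambda,\qquad E\simeq\cosh\Lambda-\kappa .
\end{equation}
The errors are $O(e^{\re\Lambda}/|\Lambda|)$, locally uniformly in $\theta$, and
\[
\kappa=\cos\chi_c\,[\cos\phi\cos2\psi+2(\theta-p)\sin\phi\sinc2\psi].
\]

If some $E(\omega_n)=0$ there is a neutral mode, and the state is not stable. Assume otherwise, and consider $\Delta_\tau=\Lambda H+\tau E$ for $0\le\tau\le\tau_1=(1+r^2)/(1-r^2)$. Then $\Delta_{\tau_1}$ is proportional to $\Delta$, and for $\tau>0$ there are no zeros on the imaginary axis.

Take the rectangle $0\le\re\Lambda\le j$, $|\im\Lambda|\le(j+\frac12)\pi$, with $j$ a large integer. On its horizontal sides, with $\xi=\re\Lambda$, the leading part of $\Delta_\tau$ has imaginary part of modulus $\cosh\xi+\tau\sinh\xi\ge e^\xi/2$. On its right side $\Delta_\tau\sim(1+\tau)e^\Lambda/2$. These three sides are therefore free of zeros for all $\tau\in[0,\tau_1]$. By the argument principle the number of zeros inside is the same for all $\tau\in(0,\tau_1]$, and we may count them as $\tau\to0$.

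In this limit they approach zeros of $\Lambda H=iS$. Each zero of $S$ inside the rectangle contributes its multiplicity. Near a real zero of order $l$ we have $S\sim c(\omega-\omega_n)^l$ with $c$ real, and the $l$ nearby zeros of $\Delta_\tau$ obey
\[
(\omega-\omega_n)^l\sim i\tau E(\omega_n)/c .
\]
For $l=1$, $\re\Lambda\sim-\tau E(\omega_n)/c$, which is positive exactly when $s_n<0$. For $l\ge2$, when $s_n=0$, the $l$th roots of an imaginary number are non-real and sum to zero. At least one of them then gives a growing mode. Letting $j\to\infty$, and noting that the non-real zeros of $S$ come in conjugate pairs, proves both parts of the criterion.

\subsection{Bound on the oscillatory circles}

We show that if $G\ge1$, $0<\chi\le\pi/2$, $\omega$ is real and $H=0$, then
\begin{equation}
\label{bound}
|H'|>2p\,|U|\cot\chi .
\end{equation}
Write $P=2p\le\chi$, $q=2(\theta-p)$ and $Q=\chi^2+q^2$, so that $\nu=q^2-P^2$ and $\gamma=\chi(q+P)$. For real $y<\pi^2$ let
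\[
\Phi(y)=\sqrt y\cot\sqrt y,\qquad\Psi(y)=\Phi^2+y=(\sinc\sqrt y)^{-2}.
\]
The partial fractions of the cotangent give $\Phi\le1-y/3$, and the product for the sine gives $\Psi\ge e^{y/3}$. Also $\Phi>0$ for $y<\pi^2/4$.

Suppose that (\ref{bound}) fails. Then $U\neq0$, since otherwise (\ref{conic}) would make $U$, $U'$, $H$ and $H'$ all vanish. Put $d=H'/U$. We have
\[
|d|\le P\cot\chi\le1-\chi^2/3,\qquad d^2=(U'/U)^2+\nu .
\]
Hence $\nu\le P^2\cot^2\chi\le1$ and $|q|\le P/\sin\chi\le\pi/2$. For $0\le\eta<\pi^2-\nu$,
\begin{align*}
\Psi(\nu+\eta)&\ge e^{-\chi^2/3}[1+(q^2+\eta)/3],\\
d^2&\le e^{-\chi^2/3}(1-\chi^2/3).
\end{align*}
Since $e^{-\pi^2/12}>3/7$, subtraction gives
\begin{equation}
\label{gap}
\Psi(\nu+\eta)-d^2>(Q+\eta)/7 .
\end{equation}

\emph{Case 1: $\gamma=0$ or $|\omega|\le\pi$.} From (\ref{osc}),
\[
UU'=\int_0^1(U'^2-\nu U^2)\,dx+\gamma\int_0^1UH\,dx .
\]
The last term equals $\int_0^1(H'^2-\omega^2H^2)\,dx$. It is zero if $\gamma=0$, and non-negative by Wirtinger's inequality if $|\omega|\le\pi$. As $\nu<\pi^2$, the first integral is minimized at given end values by a multiple of $\sin(\sqrt\nu x)/\sqrt\nu$, and so is at least $\Phi(\nu)U^2$. Thus $U'/U\ge\Phi(\nu)>0$ and $d^2\ge\Psi(\nu)$, contradicting (\ref{gap}).

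\emph{Case 2: $\gamma\neq0$ and $|\omega|>\pi$.} If $\gamma>0$, then
\[
\nu+2\gamma=(q+\chi)^2-(\chi-P)^2\le\pi^2 .
\]
If $\gamma<0$, then $q<-P$ and
\[
|\gamma|=\frac{\chi\nu}{|q|+P}\le\tfrac12\chi P\cot^2\chi\le\tfrac12 .
\]
In both cases $\nu+2|\gamma|\le\pi^2<\omega^2$. So $\mu$ is real, has the sign of $\gamma$, and obeys $0<|\mu|<1$. With $\eta=\gamma\mu>0$ we have $\delta^2=\nu+\eta<\pi^2$ and $\sigma^2=\nu+\gamma/\mu>\delta^2$. In particular $\sinc\delta>0$, and $H=0$ means $\sinc\sigma=\mu\sinc\delta$.

For $\gamma<0$ this makes $\sinc\sigma$ negative, so $\sigma^2>\pi^2$ and $|\mu|<|\gamma|/8.8$. For $\gamma>0$ it requires $\sigma^2<\pi^2$ or $\sigma^2>4\pi^2$. The first is impossible, because the product for the sine would give
\[
\mu=\frac{\sinc\sigma}{\sinc\delta}\le\frac{\pi^2-\sigma^2}{\pi^2-\delta^2}<\frac{\omega^2-\sigma^2}{\omega^2-\delta^2}=\mu^2 .
\]
Hence $\sigma^2>4\pi^2$ and $\mu<\gamma/38$. As $\gamma\le\pi^2/2$, both signs of $\gamma$ give $\eta<1$. Thus $-\chi^2<\delta^2<2$, and $0<\Phi(\delta^2)\le1+\chi^2/3$.

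By (\ref{normala}), $U'/U=\Phi(\delta^2)-\mu d$. Squaring and adding $\nu$, we obtain
\[
\Psi(\delta^2)-d^2\le\eta+2|\mu d|\Phi(\delta^2)\le\eta+2|\mu|(1-\chi^4/9).
\]
Together with (\ref{gap}) this requires
\begin{equation}
\label{contra}
Q<|\mu|\,[\,6|\gamma|+14(1-\chi^4/9)\,].
\end{equation}
If $\gamma<0$, then $|\gamma|\le\chi|q|\le Q/2$, and the right side is at most $17Q/17.6$. If $\gamma>0$, then $\gamma\le\chi(\chi+|q|)$, so that $\gamma^2\le2\chi^2Q$ and $\gamma\le5Q/4$. The right side is then at most
\[
\frac{Q}{38}\left[12\chi^2+\frac{35}{2}-\frac{35}{18}\chi^4\right]\le\frac{Q}{38}\left[\frac{35}{2}+\frac{648}{35}\right]<Q .
\]
Either way (\ref{contra}) is false, which proves (\ref{bound}).

\subsection{Priority of static instability}

By (\ref{asym}), $\Delta\to+\infty$ along the positive real axis. A negative value of $\Delta$ at any real $\Lambda\ge0$ therefore implies a real growing mode.

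First let $\chi>\chi_c$. For fixed real $\Lambda$ and $|\theta|\to\infty$, Eq.~(\ref{mu}) gives $\mu\sim-\chi/2\theta$, $\sigma^2\to\chi^2-\Lambda^2$ and $\delta=q+o(1)$. From (\ref{closed}), $U'=\cos q+o(1)$ and $Y=\sin q+o(1)$, so
\begin{multline*}
\Delta=(1+r^2)\cos\sigma+(1-r^2)\Lambda\sinc\sigma\\-2r\cos(q-\phi)+o(1).
\end{multline*}
Choose $\theta\in\Theta$ of large modulus with $\cos(q-\phi)=1$. Then $\Delta<0$ at $\Lambda=0$ if $\chi\le\pi$, and at $\Lambda=(\chi^2-\pi^2)^{1/2}$ if $\chi>\pi$.

Now let $\chi\le\chi_c$ and $G\ge1$. An oscillatory threshold has $H=E=0$, so that $|H'|\le\cos\chi_c\,(U'^2+Y^2)^{1/2}$. By (\ref{radius}) this means $|H'|\le2p|U|\cot\chi_c$, contradicting (\ref{bound}).

If $E(0)\le0$ for some $\theta$, there is a real mode $\Lambda\ge0$. If instead $E(0)>0$ throughout $\Theta$, there are no modes on the imaginary axis. Since $4\psi^2\ge-4p^2$ and $2p\le\chi_c$,
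\[
|\kappa|\le\cos\chi_c\,(1+4p^2\sinc^22\psi)^{1/2}\le\cos\chi_c\cosh\chi_c<1 .
\]
The polynomial $1-(1+r^2)\kappa w+r^2w^2$ then has no zero in $|w|\le1$. By (\ref{asym}) it approximates $e^{-\Lambda}\Delta$, with $w=e^{-\Lambda}$, so the growing modes are bounded locally uniformly in $\theta$. Their number is therefore constant on $\Theta$. At $\theta=0$ we have $S=\sin\omega$, $s_0=E(0)>0$, and $s_n=1-(-1)^n\kappa>0$ for $n\ne0$. By the stability criterion the number is zero.

For the counterexample, take $0\le G<\lambda<1$ and $\phi=\pi$. Let $p$ be small, and fix $r$ by
\[
\tan(\chi_c/2)=(1-r)/(1+r)=\lambda p ,
\]
so that $\chi<\chi_c$. From (\ref{static}),
\[
\frac{\Delta(0)}{(1+r)^2}=\cos\psi_1\cos\psi_2+\lambda^2p^2\frac{\psi_2}{\psi_1}\sin\psi_1\sin\psi_2 .
\]
For $|\theta|\le1$ this tends uniformly to $\cos^2\theta>0$ as $p\to0$. For $|\theta|\ge1$ we have, uniformly, $|\psi_1-\psi_2|=2Gp+O(p^2)$ and $\psi_2/\psi_1=1+O(p)$. With $\bar\psi=(\psi_1+\psi_2)/2$ the right side is then
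\[
\cos^2\bar\psi+\lambda^2p^2\sin^2\bar\psi-G^2p^2+O(p^3),
\]
which is at least $(\lambda^2-G^2)p^2+O(p^3)>0$. Thus $E(0)>0$ for every $\theta$.

At $\theta=p$, however, $\kappa=-\cos\chi_c\cosh2p<-1$, because $\tanh p>\lambda p$. By (\ref{asym}), $\Delta(\Lambda+2\pi ij)$ tends to $e^\Lambda+r^2e^{-\Lambda}-(1+r^2)\kappa$ as the integer $j\to\infty$. This limit has a zero at $\Lambda=\xi+i\pi$ with $\xi>0$. By Hurwitz's theorem there are growing modes with frequencies close to all large odd multiples of $\pi/t_R$.

\begin{thebibliography}{99}
\bibitem{LLE87} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58}, 2209 (1987).
\bibitem{Ikeda79} K. Ikeda, Opt. Commun. \textbf{30}, 257 (1979).
\bibitem{Murdoch26} S. G. Murdoch, F. Leo, X. Xue, S. Coen, and M. Erkintalo, arXiv:2606.20026 (2026).
\bibitem{Firth81} W. J. Firth, Opt. Commun. \textbf{39}, 343 (1981).
\bibitem{Cole18} D. C. Cole, A. Gatti, S. B. Papp, F. Prati, and L. Lugiato, Phys. Rev. A \textbf{98}, 013831 (2018).
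\bibitem{Yu98} M. Yu, C. J. McKinstrie, and G. P. Agrawal, J. Opt. Soc. Am. B \textbf{15}, 607 (1998); \textbf{15}, 617 (1998).
\bibitem{Firth21} W. J. Firth, J. B. Geddes, N. J. Karst, and G.-L. Oppo, Phys. Rev. A \textbf{103}, 023510 (2021).
\bibitem{Firth17} W. J. Firth, I. Kre\v{s}i\'c, G. Labeyrie, A. Camara, and T. Ackemann, Phys. Rev. A \textbf{96}, 053806 (2017).
\bibitem{Firth88} W. J. Firth and C. Par\'e, Opt. Lett. \textbf{13}, 1096 (1988); W. J. Firth, A. Fitzgerald, and C. Par\'e, J. Opt. Soc. Am. B \textbf{7}, 1087 (1990).
\bibitem{Ziani24} Z. Ziani, T. Bunel, A. M. Perego, A. Mussot, and M. Conforti, Phys. Rev. A \textbf{109}, 013507 (2024).
\bibitem{Houard26} A. Houard, T. Bunel, M. Conforti, S. Coulibaly, and A. Mussot, arXiv:2610.11413 (2026).
\bibitem{Geddes94} J. B. Geddes, R. A. Indik, J. V. Moloney, and W. J. Firth, Phys. Rev. A \textbf{50}, 3471 (1994).
\bibitem{Pontryagin} L. S. Pontryagin, Amer. Math. Soc. Transl. (2) \textbf{1}, 95 (1955).
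\bibitem{Ng79} B. S. Ng and W. H. Reid, J. Comput. Phys. \textbf{30}, 125 (1979).
\end{thebibliography}

\end{document}
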